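\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm,enumerate,cite}
\usepackage{hyperref}
\def\d{{\,\rm d}}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\dive{\operatorname{div}}
\def\bbC{\mathbb{C}}
\def\bbP{\mathbb{P}}
\def\bbS{\mathbb{S}}
\def\strain{\boldsymbol{\epsilon}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Linearization in magnetoelasticity: the sharp range]
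{Linearization in magnetoelasticity:\\ the sharp range of growth exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the small-strain $\Gamma$-limit of an Eulerian--Lagrangian magnetoelastic energy with $p$-growth for every $p>1$ and in every dimension $d\ge2$. The limit was known for $p>d$. We show that the standard linear model is obtained whenever $p\geq 2$, even if cavitation is allowed and compression is not penalized. For $p<2$ the exchange energy disappears in the limit. If the deformations are required to be homeomorphisms, the standard model is obtained exactly when $p\ge 2$, or $d=2$, or the whole boundary is clamped.
\end{abstract}

\maketitle

\section{Introduction}

A ferromagnetic solid changes its shape when its magnetization rotates. At finite strains, this effect is described by an energy whose elastic part lives on the reference configuration, while the magnetic part lives on the deformed one \cite{Bro}. Minimizers are known to exist in several classes of deformations; see, e.g., \cite{BHM,BDK,Bre,BFM}. In applications one mostly uses a geometrically linear model, in which the two configurations are identified \cite{DJ}.

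In pure elasticity, the linear theory was derived by $\Gamma$-convergence in \cite{DNP} for energies with at least quadratic growth, and in \cite{ADD} for every growth exponent $p>1$. The magnetoelastic counterpart is due to Almi, Kru\v{z}\'{\i}k, and Molchanova \cite{AKM}. They assume that $p$ exceeds the dimension $d$, that the energy density blows up like $(\det F)^{-a}$ with $a>1$, and that the boundary datum is in $W^{2,\infty}$. In a remark they indicate how to treat $p=d$ and point to possible frameworks for $p\ge d-1$. Cherdantsev, Davoli, D'Elia, and Ricc\`o \cite{CDDR} combined linearization with homogenization for $p>d=3$ and $a>p/(p-2)$. They admit Lipschitz data, but drop the Jacobian from the saturation constraint.

The purpose of this paper is to settle the whole range $p>1$. The critical exponent turns out to be $p=2$ in every dimension. Below it, unlike in pure elasticity, the formal linearization can be wrong.

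Let $\Om\subset\R^d$, $d\ge2$, be a bounded Lipschitz domain, let $\Gamma\neq\emptyset$ be relatively open in $\partial\Om$, and let $w\in W^{1,\infty}(\R^d;\R^d)$. We write $W^{1,s}_w(\Om;\R^d)$ for the Sobolev maps with trace $w$ on $\Gamma$. We assume throughout that
\begin{equation}\label{e:Gamma}
 w+C^\infty_c(\R^d\setminus\overline\Gamma;\R^d)\quad\text{is dense in } W^{1,2}_w(\Om;\R^d).
\end{equation}
This is true if $\Gamma=\partial\Om$ or if $\Gamma$ has Lipschitz boundary in $\partial\Om$, see \cite{ADD}.

Fix $p>1$ and set $q:=\min\{p,2\}$. For small $\e>0$ and $u\in W^{1,p}_w(\Om;\R^d)$ we write $y:=id+\e u$ and $J:=\det\nabla y$. The class of \emph{states} $\cA_\e$ consists of the pairs $(u,m)\in W^{1,p}_w(\Om;\R^d)\times L^2(\R^d;\R^d)$ with the following properties. First, $J>0$ a.e., and there is an open set $U\subset\R^d$, the deformed configuration, such that
\begin{equation}\label{e:area}
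 \int_\Om (g\circ y)\,J\d x=\int_U g\d z\qquad\text{for all Borel } g\ge0 .
\end{equation}
By the area formula \cite{Haj}, this means that $y$ maps a set of full measure in $\Om$ injectively onto a set of full measure in $U$, if we choose the representative with Lusin's property $(N)$. In particular, preimages of null sets are null. Second, $m\in W^{1,2}(U;\R^d)$, $m=0$ outside $U$, and the Heisenberg constraint holds:
\begin{equation}\label{e:Heis}
 M:=J\,(m\circ y)\quad\text{satisfies}\quad |M|=1\ \text{ a.e.~in }\Om .
\end{equation}
The symbol $\nabla m$ stands for the gradient in $U$, extended by zero.

Identity \eqref{e:area} fixes $U$ only up to a null set, and deleting a hypersurface from $U$ would let $m$ jump at no cost. Hence $U$ has to be tied to $y$. We consider three ways of doing so.
\begin{enumerate}
\item[(L)] For almost every line parallel to a coordinate axis, the locally absolutely continuous representative of $y$ maps the part of the line lying in $\Om$ into $U$.
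\item[(T)] ($p>d-1$) For every $x\in\Om$ and a.e.\ $r<\dist(x,\partial\Om)$, the set $U$ contains all points $z\notin y(\partial B(x,r))$ with $\deg(y,\partial B(x,r),z)\ne0$.
\item[(D)] ($\overline\Gamma=\partial\Om$) $U=(id+\e w)(\Om)$.
\end{enumerate}
The corresponding subclasses of $\cA_\e$ are $\cA^L_\e$, $\cA^T_\e$, and $\cA^D_\e$. Condition (L) allows cavitation: it holds if $y$ maps the complement of a closed $\mathcal H^{d-1}$-null set continuously into $U$. Condition (T) covers the classes of \cite{AKM,BHM,Bre}, see Remark~\ref{r:compare}. Finally, $\cA^{\rm hom}_\e$ is the set of states for which $y$ is continuous and injective on $\overline\Om$ and $U=y(\Om)$, and $\cA^{\rm bil}_\e\subset\cA^{\rm hom}_\e$ is the set of those with $y$ bi-Lipschitz. The class $\cA_\e^{\rm hom}$ is contained in each of $\cA^L_\e$, $\cA^T_\e$, $\cA^D_\e$, whenever these are defined. For (D), this is because the degree depends only on the boundary values.

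The energy is the one of \cite{AKM}. With $E(M):=-M\otimes M+\frac1dI$, it reads
\begin{gather*}
 \cG_\e(u,m):=\cE_\e(u,m)+\frac12\int_U|\nabla m|^2\d z+\cS(m),\\
 \cE_\e(u,m):=\frac1{\e^2}\int_\Om\Phi\big(\exp(\e E(M))\nabla y\big)\d x,\qquad
 \cS(m):=\frac{\mu_0}2\int_{\R^d}|\nabla v_m|^2\d z,
\end{gather*}
where $\dive(-\mu_0\nabla v_m+m)=0$ in $\R^d$. The three terms are the elastic, the exchange, and the magnetostatic energy. On the Borel function $\Phi\colon\R^{d\times d}\to[0,\infty]$ we assume:
\begin{enumerate}
\item[(a)] $\Phi(RF)=\Phi(F)$ for $R\in SO(d)$;
\item[(b)] $\Phi$ is of class $C^2$ near $SO(d)$;
\item[(c)] $\Phi=0$ on $SO(d)$;
\item[(d)] $\Phi(F)\ge c\,g_p(\dist(F,SO(d)))$ with $c>0$, where $g_p(t):=\frac{t^2}2$ for $t\le1$ and $g_p(t):=\frac{t^p}p+\frac12-\frac1p$ for $t>1$.
\end{enumerate}
Two further conditions are used only where they are mentioned:
\begin{enumerate}
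\item[(e)] $\Phi(F)\ge c/\det F$ if $0<\det F\le\frac12$;
\item[(f)] $\Phi(F)\le C(1+|F|^p)$ if $\frac12\le\det F\le2$.
\end{enumerate}
Condition (f) says that $p$ is the true growth exponent. It is compatible with any blow-up as $\det F\to0$.

Let $\bbC:=D^2\Phi(I)$ and $Q(A):=\frac12\bbC A:A$. By (a)--(d), $Q(A)$ depends only on the symmetric part of $A$ and is positive definite on symmetric matrices. Let $\strain(u)$ be the symmetric part of $\nabla u$, and extend functions on $\Om$ by zero. For $u\in W^{1,2}_w(\Om;\R^d)$ we set
\begin{align*}
 \cG_*(u,m)&:=\int_\Om Q(\strain(u)+E(m))\d x+\cS(m), && m\in L^\infty(\Om;\bbS^{d-1}),\\
 \cG_0(u,m)&:=\cG_*(u,m)+\frac12\int_\Om|\nabla m|^2\d x, && m\in W^{1,2}(\Om;\bbS^{d-1}),
\end{align*}
and both functionals are $+\infty$ elsewhere. Thus $\cG_0$ is the standard linear model, and $\cG_*$ is its exchange-free version, of the kind used for large bodies \cite{DJ}. The relaxation of the latter is
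\[
 \overline\cG_*(u,m):=\inf\Big\{\liminf_{j\to\infty}\cG_*(u_j,m_j):\ (u_j,m_j)\weakto(u,m)\text{ in }W^{1,2}\times L^2\Big\}.
\]

Given classes $\cC_\e\subset\cA_\e$, we extend $\cG_\e$ by $+\infty$ outside $\cC_\e$. We understand $\Gamma$-convergence sequentially, along any sequence $\e\to0$, in the spaces
\[
 \mathcal X_r:=W^{1,q}(\Om;\R^d)\times L^r(\R^d;\R^d),\qquad r=1,2 .
\]
Our main results are the following two theorems.

\begin{theorem}\label{thm:main}
Let {\rm(a)--(d)} hold, let $\cC_\e\supset\cA^{\rm bil}_\e$, and assume one of the following:
\begin{enumerate}[\rm(i)]
\item $p\ge2$ and $\cC_\e\subset\cA^L_\e$;
\item $p>d-1$ and $\cC_\e\subset\cA^T_\e$;
\item $p>1$, $\overline\Gamma=\partial\Om$, and $\cC_\e\subset\cA^D_\e$.
\end{enumerate}
Then $\cG_\e\stackrel{\Gamma}{\to}\cG_0$ in both the weak and the strong topology of $\mathcal X_r$, $r=1,2$.
\end{theorem}

\begin{theorem}\label{thm:loss}
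Let {\rm(a)--(d)} and {\rm(f)} hold with $1<p<2$, and assume one of the following:
\begin{enumerate}[\rm(i)]
\item $\cC_\e\supset\cA^L_\e$;
\item $d\ge3$, $\overline\Gamma\ne\partial\Om$, and $\cC_\e\supset\cA^{\rm bil}_\e$.
\end{enumerate}
Then $\cG_\e\stackrel{\Gamma}{\to}\cG_*$ in the strong topology and $\cG_\e\stackrel{\Gamma}{\to}\overline\cG_*$ in the weak topology of $\mathcal X_r$, $r=1,2$.
\end{theorem}

We have $\overline\cG_*\le\cG_*<\cG_0$ wherever $\cG_0$ is finite and $m$ is not constant. Therefore the two theorems give a complete classification.

\begin{corollary}\label{cor}
Let {\rm(a)--(d)} and {\rm(f)} hold with $p>1$. For $\cC_\e=\cA^L_\e$, the $\Gamma$-limit is $\cG_0$ if and only if $p\ge2$. For $\cC_\e=\cA_\e^{\rm hom}$ or $\cC_\e=\cA^{\rm bil}_\e$, the $\Gamma$-limit is $\cG_0$ if and only if $p\ge2$, or $d=2$, or $\overline\Gamma=\partial\Om$.
\end{corollary}

To include loads, let $f\in L^{q/(q-1)}(\Om;\R^d)$ and $h\in L^\infty(\R^d;\R^d)$. If (e) holds, we also allow $h\in L^\infty+L^2$. Let $\cF_\e,\cF_0,\cF_*,\overline\cF_*$ be obtained from $\cG_\e,\cG_0,\cG_*,\overline\cG_*$ by subtracting $\int_\Om f\cdot u\d x+\int_{\R^d}h\cdot m\d z$.

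\begin{theorem}\label{thm:min}
Let $s_\e:=\inf_{\cC_\e}\cF_\e$, and let $(u_\e,m_\e)\in\cC_\e$ satisfy $\cF_\e(u_\e,m_\e)=s_\e+o(1)$.
\begin{enumerate}[\rm(1)]
\item Under the hypotheses of Theorem~\ref{thm:main}, $s_\e\to\min\cF_0$. Along a subsequence, $(u_\e,m_\e)$ converges strongly in $\mathcal X_1$ to a minimizer $(u_0,m_0)$ of $\cF_0$, and $\nabla m_\e\to\chi_\Om\nabla m_0$ strongly in $L^2(\R^d;\R^{d\times d})$.
\item Under the hypotheses of Theorem~\ref{thm:loss}, $s_\e\to\inf\cF_*$. Along a subsequence, $(u_\e,m_\e)$ converges weakly in $\mathcal X_1$ to a minimizer of $\overline\cF_*$.
\end{enumerate}
If {\rm(e)} holds, then $\mathcal X_1$ can be replaced by $\mathcal X_2$.
\end{theorem}

\begin{remark}[Comparison with \cite{AKM}]\label{r:compare}
In \cite{AKM}, $p>d$ and $U=y(\Om)\setminus y(\partial\Om)$. This set is open and satisfies \eqref{e:area} by \cite[Lemma 2.1]{BDK}. It also satisfies (T). Indeed, if $B\Subset\Om$ is a ball and $\deg(y,\partial B,z)\ne0$, then $y(B)$ contains an open neighbourhood $V$ of $z$. If $z$ were in $y(\partial\Om)$, then $\Om\cap y^{-1}(V)\setminus\overline B$ would be open and nonempty. Its image would have positive measure and be covered twice, which is impossible. The topological image used in \cite{BHM,Bre} for $p>d-1$ satisfies (T) by definition.

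Hence Theorem~\ref{thm:main}(ii) contains \cite[Theorem 1.1]{AKM}, with no blow-up condition and with Lipschitz data. Only for compactness in $L^2$ do we use (e), which corresponds to the endpoint $a=1$.

The conditions on $w$ and $\Gamma$ cannot be dropped. Assumptions (a)--(d) allow $\Phi=+\infty$ outside a bounded set, and then every deformation of finite energy is Lipschitz. Condition \eqref{e:Gamma} is implicit in the density argument of \cite{AKM} and is necessary if $p>d$. In that case admissible displacements are continuous and equal $w$ on $\overline\Gamma$, so their weak limits lie in the closure of the set in \eqref{e:Gamma}.
\end{remark}

\begin{remark}[The exponent $2$]
Cut a layer of thickness $\ell$ into fibrils and stretch them by a factor $\lambda$ at constant volume, as in the crazing of polymers. The unscaled elastic energy is of order $\ell\lambda^p$. The magnetization can turn along the fibrils with exchange energy of order $(\ell\lambda^2)^{-1}$. Both can be made small precisely if $p<2$. In Section~\ref{s:loss} we realize the cuts by Sobolev maps. In case (i) of Theorem~\ref{thm:loss} they are flat cavities, whose two sides are not coupled by exchange. In case (ii) they are lined by the free boundary, and there is neither cavitation nor self-contact. A related effect was observed in \cite{BFM}: Eulerian Sobolev fields may develop jumps when cavities close along a sequence.
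\end{remark}

Section~\ref{s:aux} collects the tools, and Section~\ref{s:comp} deals with compactness. Theorems~\ref{thm:main} and~\ref{thm:min} are proved in Section~\ref{s:conv}, and Theorem~\ref{thm:loss} in Section~\ref{s:loss}.

\section{Auxiliary results}\label{s:aux}

We write $|A|$ for the Lebesgue measure of $A$. Let $\bbP$ be the orthogonal projection of $L^2(\R^d;\R^d)$ onto gradients. Then $\cS(m)=\|\bbP m\|_{L^2}^2/(2\mu_0)$ and
\begin{equation}\label{e:dual}
 \|\bbP m\|_{L^2}=\sup\Big\{\int_{\R^d}m\cdot\nabla\phi\d z:\ \phi\text{ Lipschitz with compact support},\ \|\nabla\phi\|_{L^2}\le1\Big\}.
\end{equation}
So $\cS$ is continuous on $L^2$ and lower semicontinuous under weak $L^1$-convergence. The entries of $\bbP$ are second-order Riesz transforms. Hence $\bbP$ is bounded on $L^4$ and of weak type $(1,1)$, see \cite[Chapter II]{Ste}.

We use geometric rigidity in the following form.

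\begin{theorem}\label{thm:rig}
{\rm(1)} For every $y\in W^{1,p}(\Om;\R^d)$ there is $R\in SO(d)$ with
\[
 \int_\Om g_p(|\nabla y-R|)\d x\le C(\Om,p)\int_\Om g_p(\dist(\nabla y,SO(d)))\d x .
\]
{\rm(2)} If $\e^{-2}\dist^2(\nabla y_\e,SO(d))$ is equi-integrable, then so is $\e^{-2}|\nabla y_\e-R_\e|^2$ for suitable $R_\e\in SO(d)$.
\end{theorem}

\begin{proof}
For $p=2$, (1) is \cite[Theorem 3.1]{FJM}. For $p<2$ see \cite{ADD} and \cite[Theorem 1.1]{CDM}. For $p>2$ it follows from the case $p=2$, since $g_p(|F-R|)\le C|F-R|^2+Cg_p(\dist(F,SO(d)))$. Part (2) is \cite[Corollary 4.2]{CDM}.
\end{proof}

We also recall two truncation results, \cite[Proposition A.1]{FJM} and \cite[Lemma 1.2]{FMP}.

\begin{theorem}\label{thm:trunc}
{\rm(1)} Let $1\le s<\infty$. For $u\in W^{1,s}(\Om;\R^d)$ and $\lambda>0$ there is a Lipschitz map $v$ with
\[
 \|\nabla v\|_{L^\infty}\le C\lambda,\qquad |\{u\ne v\}|\le C\lambda^{-s}\int_{\{|\nabla u|>\lambda\}}|\nabla u|^s\d x ,\qquad C=C(\Om,s).
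\]
{\rm(2)} If $(v_j)$ is bounded in $W^{1,2}(\Om;\R^d)$, then along a subsequence there are $\tilde v_j\in W^{1,2}(\Om;\R^d)$ such that $|\{\tilde v_j\ne v_j\}|\to0$ and $|\nabla\tilde v_j|^2$ is equi-integrable.
\end{theorem}

By \eqref{e:area} and \eqref{e:Heis}, every state satisfies, for Borel functions $g\ge0$ and bounded Borel fields $\phi$,
\begin{equation}\label{e:push}
 \int_{\R^d}g\,|m|\d z=\int_\Om g\circ y\d x,\qquad \int_{\R^d}\phi\cdot m\d z=\int_\Om(\phi\circ y)\cdot M\d x .
\end{equation}

In \cite{CDDR} the gradient of $m\circ y$ is estimated by using high integrability of $1/J$. We have no such information, so we truncate $m$ instead. By \eqref{e:Heis}, this discards the region where $J$ is small. The chain rule then amounts to the density of smooth functions in a Sobolev space with weight $|m|$. Such density results for weakly differentiable weights are known, see \cite{CF,Tol}; we give a direct proof.

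\begin{lemma}\label{l:chain}
Let $p\ge2$, $(u,m)\in\cA^L_\e$, and $\psi\in C^1_c(\R^d)$. Then $\psi(m\circ y)\in W^{1,1}(\Om)$ and
\[
 \nabla\big(\psi(m\circ y)\big)=D\psi(m\circ y)\,(\nabla m\circ y)\,\nabla y .
\]
\end{lemma}

\begin{proof}
Call a bounded $\phi\in W^{1,2}(\R^d)$ \emph{good} if $\nabla\phi\in L^2(|m|\d z)$ and $\phi\circ y\in W^{1,1}(\Om)$ with gradient $(\nabla\phi\circ y)\nabla y$. Functions in $C^1_c$ are good. By \eqref{e:push} and $\nabla y\in L^2$, a bounded a.e.\ limit of good functions is good, provided the gradients converge to its gradient in $L^2(|m|\d z)$.

Fix $\zeta\in C_c^\infty(U)$. We claim that $\phi:=\zeta\psi(m)$ is good. Let $\omega\in W^{1,2}(\R^d)$ be nonnegative, compactly supported, and equal to $|m|$ near $\supp\zeta$. Choose a sequence of even mollifiers $\eta_k$ with $\sum_k\|\eta_k*\omega-\omega\|_{W^{1,2}}<\infty$. Then
\[
 \overline\omega:=\omega+\sum_k|\eta_k*\omega-\omega|\in W^{1,2}(\R^d),\qquad \eta_k*\omega\le\overline\omega\quad\text{for all }k .
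\]
If $g\in L^2$ vanishes a.e.\ on $\{\overline\omega\ge2N\}$, Jensen's inequality gives
\[
 \int|\eta_k*g|^2\omega\d z\le\int|g|^2(\eta_k*\omega)\d z\le2N\|g\|_{L^2}^2 .
\]
Consequently $\eta_k*g\to g$ in $L^2(\omega\d z)$. For bounded $g$ this is dominated convergence, and the general case follows by truncating $g$ and using the last bound. Apply this to $g=\nabla\phi_N$, where $\phi_N:=\phi\min\{1,(2-\overline\omega/N)_+\}$. We find that $\phi_N$ is good. As $N\to\infty$ we have $\phi_N\to\phi$ in $W^{1,2}$, since $\phi$ is bounded. Moreover, if $\supp\psi\subset B(0,R)$, then $\phi_N$, $\phi$, and their gradients vanish a.e.\ on $\{|m|>R\}$. So the gradients converge in $L^2(|m|\d z)$, and $\phi$ is good.

Now take $\zeta_j\in C_c^\infty(U)$ such that, on each compact subset of $U$, $\zeta_j=1$ for large $j$. On almost every line parallel to an axis, all the functions $(\zeta_j\psi(m))\circ y$ are weakly differentiable with the expected derivative. By (L), a compact segment of such a line in $\Om$ has compact image in $U$, and near this image $\zeta_j=1$ for large $j$. Hence the asserted formula holds along almost every such line. Its right-hand side is in $L^1(\Om)$ by \eqref{e:push}, and Fubini's theorem concludes the proof.
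\end{proof}

Because of \eqref{e:Heis}, the Jacobian of a recovery sequence must be weakly differentiable, although $w$ is only Lipschitz. The next two statements resolve this difficulty. Let $O$ be a bounded Lipschitz domain and $\rho:=\dist(\cdot,\partial O)$. Let $X$ be the Banach algebra of functions on $O$ with finite norm
\[
 \|g\|_X:=\sup_O|g|+\sup_{x\in O}\rho(x)^{1/2}[g]_{C^{0,1/2}(B(x,\rho(x)/2))},
\]
and let $g_O$ be the mean value of $g$. The following proof uses a decomposition along chains of Whitney balls, as in \cite{DRS}.

\begin{lemma}\label{l:div}
There is a linear map $\mathcal B\colon X\to W^{1,\infty}(\R^d;\R^d)$ such that $\mathcal Bg=0$ outside $O$, $\dive\mathcal Bg=g-g_O$ in $O$, and $\|\nabla\mathcal Bg\|_X\le C\|g\|_X$.
\end{lemma}

\begin{proof}
We may assume $g_O=0$. By Vitali's lemma there are balls $B_i=B(x_i,r_i)$, $i\ge0$, with $r_i=\rho(x_i)/8$, such that the $\frac12B_i$ cover $O$ and the $\frac1{10}B_i$ are disjoint. Each ball $B(x,\rho(x)/2)$ meets a bounded number of the $2B_i$, and their radii are comparable to $\rho(x)$. Let $\zeta_i\in C_c^\infty(B_i)$ be a partition of unity with $|\nabla^k\zeta_i|\le C_kr_i^{-k}$.

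Since $O$ is Lipschitz, $x_i$ can be joined to $x_0$ by a path in $O$ whose points $z$ satisfy $|z-x_i|\le C\rho(z)$. From the balls $\frac12B_j$ meeting this path, select a chain of distinct balls leading from $\frac12B_i$ to $\frac12B_0$, in which consecutive balls intersect. For each $j$ in this chain we have $B_i\subset NB_j$, with $N=N(O)$. For intersecting $\frac12B_j$, $\frac12B_k$ fix $\eta_{jk}=\eta_{kj}\in C_c^\infty(B_j\cap B_k)$ with integral $1$ and $|\eta_{jk}|+r_j|\nabla\eta_{jk}|\le Cr_j^{-d}$. Let $a_{jk}$ be the sum of $\int\zeta_ig\d x$ over all $i$ whose chain steps from $j$ to $k$. Then $|a_{jk}|\le|NB_j|\sup|g|$. The functions
\[
 g_j:=\zeta_jg+\sum_k(a_{kj}-a_{jk})\eta_{jk}
\]
are supported in $B_j$, sum to $g$, and satisfy $\sup|g_j|+r_j^{1/2}[g_j]_{C^{0,1/2}}\le C\|g\|_X$. They have integral zero. For $j\ne0$, this is because one chain starts at $j$ and every chain entering $j$ leaves it. For $j=0$, it is because $\int_Og\d x=0$.

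Next we solve $\dive v_j=g_j$. Rescale so that $B_j=B(0,1)$. Let $V$ be the gradient of the Newtonian potential with $\dive V=g_j$, and let $\zeta\in C_c^\infty(B(0,2))$ equal $1$ on $B(0,\frac32)$. The function $\nabla\zeta\cdot V$ is smooth, has integral zero, and all its derivatives are controlled by $\sup|g_j|$. Bogovski\u{\i}'s operator \cite[Section III.3]{Gal} yields $V'\in C_c^\infty(B(0,2);\R^d)$ with $\dive V'=\nabla\zeta\cdot V$ and $\|V'\|_{C^2}\le C\sup|g_j|$. By Schauder's estimate, $v_j:=\zeta V-V'$ satisfies $\|v_j\|_{C^{1,1/2}}\le C\|g_j\|_{C^{0,1/2}}$. Scale back and set $\mathcal Bg:=\sum_jv_j$. Then $\|\nabla\mathcal Bg\|_X\le C\|g\|_X$ and $|\mathcal Bg|\le C\rho\|g\|_X$, so the extension by zero is Lipschitz.
\end{proof}

\begin{proposition}\label{p:jac}
Let $O\supset\Om$ be a bounded Lipschitz domain with $\Gamma\subset\partial O$. There is a set $\mathcal D\subset W^{1,\infty}(\R^d;\R^d)$, whose restrictions to $\Om$ form a dense subset of $W^{1,2}_w(\Om;\R^d)$, with the following property. For every $u\in\mathcal D$ there are $u_\e\to u$ in $W^{1,\infty}(\R^d;\R^d)$ such that $u_\e=w$ on $\Gamma$ and
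\[
 \det(I+\e\nabla u_\e)\to1\quad\text{in }W^{1,\infty}(O).
\]
\end{proposition}

\begin{proof}
With the notation of the previous proof, let $w^\sharp:=\sum_i\zeta_iw(x_i)$ in $O$ and $w^\sharp:=w$ elsewhere. In $O$ we have $|w^\sharp-w|\le C\rho$, $|\nabla w^\sharp|\le C$, and $|\nabla^2w^\sharp|\le C/\rho$. So $w^\sharp$ is Lipschitz and $\nabla w^\sharp\in X$. Set
\[
 \mathcal D:=w^\sharp-\mathcal B(\dive w^\sharp)+C_c^\infty(\R^d\setminus\overline\Gamma;\R^d).
\]
This set is dense by \eqref{e:Gamma}. For $u\in\mathcal D$ we have $\nabla u\in X$ and $\dive u\in C^\infty(\overline O)$.

We remove the nonlinear terms by a fixed point argument in the spirit of \cite{DM}. Write $\det(I+\e A)=1+\e\operatorname{tr}A+\e^2N_\e(A)$, where $N_\e$ is a polynomial with bounded coefficients. As $X$ is a Banach algebra, $g\mapsto N_\e(\nabla u-\e\nabla\mathcal Bg)$ is a contraction of a fixed large ball of $X$ for small $\e$. Let $g_\e$ be its fixed point and $u_\e:=u-\e\mathcal Bg_\e$. Then $\det(I+\e\nabla u_\e)=1+\e\dive u+\e^2(g_\e)_O$ in $O$.
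\end{proof}

\section{Compactness}\label{s:comp}

The goal of this section is the following statement. Here and below, $y_\e$, $J_\e$, $M_\e$, $U_\e$ are the objects associated with the state $(u_\e,m_\e)$.

\begin{proposition}[Compactness]\label{p:comp}
Under the hypotheses of Theorem~\ref{thm:main}, let $(u_\e,m_\e)\in\cC_\e$ satisfy $\sup_\e\cG_\e(u_\e,m_\e)<\infty$. Then there are $u_0\in W^{1,2}_w(\Om;\R^d)$ and $m_0\in W^{1,2}(\Om;\bbS^{d-1})$ such that, along a subsequence,
\begin{align*}
 &u_\e\weakto u_0\ \text{ in }W^{1,q}(\Om;\R^d), && \nabla m_\e\weakto\nabla m_0\ \text{ in }L^2(\Om;\R^{d\times d}),\\
 &m_\e\to m_0\ \text{ in }L^1(\R^d;\R^d), && M_\e\to m_0\ \text{ in }L^s(\Om;\R^d)\text{ for all }s<\infty .
\end{align*}
If {\rm(e)} holds, then also $m_\e\to m_0$ in $L^2(\R^d;\R^d)$.
\end{proposition}

We start with two lemmas that involve only the elastic energy. They hold on all of $\cA_\e$ under (a)--(d), for every $p>1$. The first follows \cite{DNP,ADD,AKM}.

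\begin{lemma}\label{l:u}
Every $(u,m)\in\cA_\e$ satisfies
\begin{equation}\label{e:u}
 \frac1{\e^2}\int_\Om g_p(|\e\nabla u|)\d x+\|u\|^q_{W^{1,q}}\le C\big(1+\cE_\e(u,m)\big).
\end{equation}
\end{lemma}

\begin{proof}
Since $|\exp(-\e E(M))-I|\le C\e$, we have
\begin{equation}\label{e:dist}
 \dist(\nabla y,SO(d))\le C\dist\big(\exp(\e E(M))\nabla y,SO(d)\big)+C\e .
\end{equation}
Put $a:=\e^2(1+\cE_\e(u,m))$. By (d) and Theorem~\ref{thm:rig}, $\int_\Om g_p(|\nabla y-R|)\d x\le Ca$ for some $R\in SO(d)$.

We claim that $|R-I|^2\le Ca$. We may assume $a\le1$, so that $\|\nabla y-R\|_{L^1}\le C\sqrt a$. The trace inequality and the boundary condition give $\|(R-I)x-c\|_{L^1(\Gamma)}\le C\sqrt a$ for some $c\in\R^d$. The largest singular value of $R-I$ is multiple. Hence all matrices in the closure of $\{(R-I)/|R-I|:R\in SO(d),\ R\neq I\}$ have rank at least two, and an affine map with such a gradient cannot vanish on $\Gamma$. The claim follows by compactness.

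This bounds the first term in \eqref{e:u}. The second is bounded by Poincar\'e's inequality, since $t^q\le1+C\e^{-2}g_p(\e t)$.
\end{proof}

The second lemma compares the Eulerian and the Lagrangian magnetization without using continuity of the deformations. We set
\[
 G_\e:=\{x\in\Om:|\nabla u_\e(x)|\le\e^{-1/2}\}.
\]

\begin{lemma}\label{l:m}
Let $(u_\e,m_\e)\in\cA_\e$ satisfy $\sup_\e\cE_\e(u_\e,m_\e)<\infty$. Then the following holds along a subsequence.
\begin{enumerate}[\rm(1)]
\item $y_\e\to id$ in $W^{1,p}$ and $|\Om\setminus G_\e|\to0$. There is $u_0\in W^{1,2}_w(\Om;\R^d)$ with $u_\e\weakto u_0$ in $W^{1,q}$ and $\chi_{G_\e}\nabla u_\e\weakto\nabla u_0$ in $L^2$.
\item There are bi-Lipschitz maps $b_\e$ of $\R^d$ with $\|b_\e-id\|_{W^{1,\infty}}\to0$ such that $D_\e:=\{y_\e=b_\e\}$ satisfies $|\Om\setminus D_\e|\to0$, and
\[
 m_\e-\hat m_\e\to0\ \text{ in }L^1(\R^d;\R^d),\qquad\text{where }\ \hat m_\e:=\Big(\frac{\chi_\Om M_\e}{\det\nabla b_\e}\Big)\circ b_\e^{-1}.
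\]
\item There is $m_0\in L^\infty(\Om;\R^d)$ with $M_\e\weakto m_0$ in $L^1(\Om;\R^d)$ and $m_\e\weakto m_0$ in $L^1(\R^d;\R^d)$. One of these two convergences is strong if and only if the other is.
\end{enumerate}
If {\rm(e)} holds, $L^1$ can be replaced by $L^2$ in {\rm(2)} and {\rm(3)}.
\end{lemma}

\begin{proof}
(1) By \eqref{e:u}, $y_\e\to id$ in $W^{1,p}$, $u_\e$ is bounded in $W^{1,q}$, and $\chi_{G_\e}\nabla u_\e$ is bounded in $L^2$. By the inequalities of Chebyshev and H\"older, $|\Om\setminus G_\e|\to0$ and $(1-\chi_{G_\e})\nabla u_\e\to0$ in $L^1$. This proves (1).

(2) Apply Theorem~\ref{thm:trunc}(1) to $u_\e$ with $\lambda=\e^{-1/2}$ and $s=q$. The resulting maps $v_\e$ agree with $u_\e$ outside sets of vanishing measure. Hence, after extension, $\|v_\e\|_{W^{1,\infty}(\R^d)}\le C\e^{-1/2}$. Set $b_\e:=id+\e v_\e$. By \eqref{e:push},
\[
 \int_{\R^d}\phi\cdot(m_\e-\hat m_\e)\d z=\int_{\Om\setminus D_\e}(\phi\circ y_\e-\phi\circ b_\e)\cdot M_\e\d x ,
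\]
so $\|m_\e-\hat m_\e\|_{L^1}\le2|\Om\setminus D_\e|$. Since $\nabla y_\e=\nabla b_\e$ a.e.\ in $D_\e$, we have $m_\e=\hat m_\e$ a.e.\ in $b_\e(D_\e)$. Assume (e). As $\det\exp(\e E(M_\e))=1$, \eqref{e:push} gives
\begin{equation}\label{e:L2}
 \int_{\R^d\setminus b_\e(D_\e)}|m_\e|^2\d z\le\int_{\Om\setminus D_\e}\frac{\d x}{J_\e}\le2|\Om\setminus D_\e|+C\e^2\cE_\e(u_\e,m_\e)\to0 .
\end{equation}
The same integral of $|\hat m_\e|^2$ is at most $C|\Om\setminus D_\e|$. Thus $m_\e-\hat m_\e\to0$ in $L^2$.

(3) Let $m_0$ be a weak$^*$ limit of $M_\e$ in $L^\infty$. The functions $\hat m_\e$ are uniformly bounded and supported in a fixed ball. For continuous $\phi$ we have $\int\phi\cdot\hat m_\e\d z=\int_\Om(\phi\circ b_\e)\cdot M_\e\d x\to\int_\Om\phi\cdot m_0\d x$. So $\hat m_\e\weakto m_0$ in $L^1$ and in $L^2$. The operators $g\mapsto(g/\det\nabla b_\e)\circ b_\e^{-1}$ and their inverses are uniformly bounded on $L^1$ and on $L^2$, and converge strongly to the identity. Now (3) follows from (2).
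\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:comp}]
Take $u_0$ and $m_0$ from Lemma~\ref{l:m}. It suffices to show that $m_0\in W^{1,2}(\Om;\R^d)$, that $\nabla m_\e\weakto\nabla m_0$ in $L^2(\Om)$, and that one of the convergences in Lemma~\ref{l:m}(3) is strong. The last property also gives $|m_0|=1$.

\emph{Case} (i). Let $\psi\in C^1_c(\R^d;\R^d)$ satisfy $\psi(\xi)=\xi$ for $|\xi|\le2$, and set $n_\e:=\psi(m_\e\circ y_\e)$. By Lemma~\ref{l:chain} and \eqref{e:Heis},
\[
 \nabla n_\e=B_\e A_\e\nabla y_\e,\qquad A_\e:=J_\e^{1/2}\,(\nabla m_\e\circ y_\e),\qquad B_\e:=|m_\e\circ y_\e|^{1/2}D\psi(m_\e\circ y_\e).
\]
By \eqref{e:area}, $\|A_\e\|_{L^2(\Om)}=\|\nabla m_\e\|_{L^2(U_\e)}$ is bounded. Since $J_\e\to1$ in measure, $B_\e\to I$ and $n_\e-M_\e\to0$ boundedly in measure. Since $p\ge2$, we have $\nabla y_\e\to I$ in $L^2$. Therefore
\[
 \|\nabla n_\e-A_\e\|_{L^1}\le C\|A_\e\|_{L^2}\big(\|\nabla y_\e-I\|_{L^2}+\|B_\e-I\|_{L^2}\big)\to0 .
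\]
Thus $n_\e$ is bounded in $W^{1,1}$, so $n_\e$ and $M_\e$ converge to $m_0$ strongly in $L^1$. Moreover, $\nabla m_0\in L^2$ and $A_\e\weakto\nabla m_0$ in $L^2$.

The sets $b_\e(D_\e)$ lie in shrinking neighbourhoods of $\overline\Om$, and their measures tend to $|\Om|$. Hence $|\Om\setminus b_\e(D_\e)|\to0$. For $\phi\in C_c(\Om;\R^{d\times d})$ it follows that
\[
 \int_\Om\nabla m_\e:\phi\d z=\int_{D_\e}(\det\nabla b_\e)^{1/2}A_\e:(\phi\circ b_\e)\d x+o(1)\to\int_\Om\nabla m_0:\phi\d x .
\]

\emph{Cases} (ii) \emph{and} (iii). We claim that every compact subset of $\Om$ lies in $U_\e$ for small $\e$. In case (iii) this is clear. In case (ii) we use a standard degree argument, cf.\ \cite{MS,BHM}. Let $B(x,3t)\Subset\Om$. By Fubini's theorem there are radii $r_\e\in(2t,3t)$, admissible in (T), with $\|y_\e-id\|_{W^{1,p}(\partial B(x,r_\e))}\to0$. As $p>d-1$, Morrey's inequality gives $|y_\e-id|<t$ on these spheres for small $\e$. So the degree equals $1$ on $B(x,t)$, and $B(x,t)\subset U_\e$. The claim follows by covering.

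Since $\|m_\e\|_{L^1}=|\Om|$ and $\nabla m_\e$ is bounded in $L^2$, the claim shows that $m_\e$ is bounded in $W^{1,2}_{\rm loc}(\Om;\R^d)$. Hence $m_\e\to m_0$ in $L^2_{\rm loc}(\Om)$ and $\nabla m_\e\weakto\nabla m_0$ in $L^2(\Om)$. The $\hat m_\e$ are uniformly bounded and supported in shrinking neighbourhoods of $\overline\Om$. So Lemma~\ref{l:m}(2) upgrades the local convergence to $m_\e\to m_0$ in $L^1(\R^d;\R^d)$.
\end{proof}

\section{Proof of $\Gamma$-convergence}\label{s:conv}

We first expand the elastic energy along a sequence as in Lemma~\ref{l:m}. Uniformly on $G_\e$ we have
\[
 \exp(\e E(M_\e))\nabla y_\e=I+\e\big(\nabla u_\e+E(M_\e)+O(\e^{1/2})\big)=I+O(\e^{1/2}).
\]
Set $\Phi_\e:=\e^{-2}\Phi(\exp(\e E(M_\e))\nabla y_\e)$. Since $\Phi(I+A)=Q(A)+o(|A|^2)$ and $\chi_{G_\e}\nabla u_\e$ is bounded in $L^2$, we obtain
\begin{equation}\label{e:taylor}
 \int_{G_\e}\big|\Phi_\e-Q(\strain(u_\e)+E(M_\e))\big|\d x\to0 .
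\end{equation}
If $M_\e\to m_0$ strongly, then $\chi_{G_\e}(\strain(u_\e)+E(M_\e))\weakto\strain(u_0)+E(m_0)$ in $L^2$. In this case, the convexity of $Q$ and \eqref{e:dual} yield
\begin{equation}\label{e:lsc}
 \liminf_{\e\to0}\cE_\e(u_\e,m_\e)\ge\int_\Om Q(\strain(u_0)+E(m_0))\d x,\qquad\liminf_{\e\to0}\cS(m_\e)\ge\cS(m_0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{$\Gamma$-liminf inequality.} Let $(u_\e,m_\e)\weakto(u_0,m_0)$ in $\mathcal X_r$. We may assume that the energies converge to a finite limit. Then Proposition~\ref{p:comp} applies. It gives \eqref{e:lsc} and
\begin{equation}\label{e:lsc-ex}
 \liminf_{\e\to0}\int_{U_\e}|\nabla m_\e|^2\d z\ge\int_\Om|\nabla m_0|^2\d x .
\end{equation}

\emph{$\Gamma$-limsup inequality.} Let $m_0\in W^{1,2}(\Om;\bbS^{d-1})$. Since $\cG_0(\cdot,m_0)$ is continuous on $W^{1,2}_w$, a diagonal argument reduces the proof to $u_0\in\mathcal D$, with $\mathcal D$ from Proposition~\ref{p:jac} for $O=\Om$. Take $u_\e\to u_0$ from that proposition. For small $\e$, the map $y_\e=id+\e u_\e$ is bi-Lipschitz on $\R^d$. Set
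\[
 U_\e:=y_\e(\Om),\qquad m_\e:=(m_0/J_\e)\circ y_\e^{-1}.
\]
Then $(u_\e,m_\e)\in\cA_\e^{\rm bil}$, $M_\e=m_0$, and $m_\e\to m_0$ in $L^1\cap L^2$. In particular $\cS(m_\e)\to\cS(m_0)$. For small $\e$ we have $G_\e=\Om$, so the elastic energies converge by \eqref{e:taylor}. Finally, $J_\e\to1$ in $W^{1,\infty}(\Om)$ and $\nabla y_\e\to I$ uniformly, whence
\[
 \int_{U_\e}|\nabla m_\e|^2\d z=\int_\Om\big|\nabla(m_0/J_\e)(\nabla y_\e)^{-1}\big|^2J_\e\d x\to\int_\Om|\nabla m_0|^2\d x .\qedhere
\]
\end{proof}

We turn to almost minimizers. Part (2) relies on Theorem~\ref{thm:loss}, which is proved independently in the next section.

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Every state satisfies $\|m\|_{L^1}=|\Om|$. Under (e) also $\|m\|^2_{L^2}=\int_\Om J^{-1}\d x\le C(1+\cE_\e)$. Together with \eqref{e:u} this gives $\cF_\e\ge\cG_\e-C(1+\cG_\e)^{1/q}$. Recovery sequences show that $s_\e$ is bounded above. As $q>1$, both $s_\e$ and $\cG_\e(u_\e,m_\e)$ are bounded. Hence Lemma~\ref{l:m} applies, and in case (1) so does Proposition~\ref{p:comp}. The loads are continuous under the resulting convergences. By $\Gamma$-convergence, $(u_0,m_0)$ minimizes $\cF_0$, respectively $\overline\cF_*$, and $s_\e$ tends to the minimum. Since $\min\overline\cF_*=\inf\cF_*$, this proves (2).

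In case (1) we have $\cG_\e(u_\e,m_\e)\to\cG_0(u_0,m_0)$. So the three lower limits in \eqref{e:lsc} and \eqref{e:lsc-ex} are limits, and equality holds in each. In \eqref{e:lsc-ex}, this and the weak convergence in $L^2(\Om)$ give $\nabla m_\e\to\chi_\Om\nabla m_0$ in $L^2(\R^d)$. For the elastic term, \eqref{e:taylor} and the definiteness of $Q$ give
\begin{equation}\label{e:strong}
 \chi_{G_\e}\strain(u_\e)\to\strain(u_0)\ \text{ in }L^2,\qquad\int_{\Om\setminus G_\e}\Phi_\e\d x\to0 .
\end{equation}
By Korn's inequality, it remains to prove $\int_{\Om\setminus G_\e}|\nabla u_\e|^q\d x\to0$.

If $p<2$, this follows from \eqref{e:u}, since $t^p\le C\e^{(2-p)/2}\e^{-2}g_p(\e t)$ for $t\ge\e^{-1/2}$. If $p\ge2$, we argue as in \cite{FJM2}. By \eqref{e:taylor} and \eqref{e:strong}, $\Phi_\e$ converges in $L^1(\Om)$. By (d) and \eqref{e:dist}, Theorem~\ref{thm:rig}(2) applies. The rotations satisfy $|R_\e-I|\le C\e$, because $\nabla u_\e$ is bounded in $L^2$. Hence $|\nabla u_\e|^2$ is equi-integrable, and we are done.
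\end{proof}

\section{Loss of the exchange energy}\label{s:loss}

Theorem~\ref{thm:loss} rests on the following construction. It shows that an arbitrarily small volume-preserving deformation makes room for any magnetization at almost no exchange cost.

\begin{proposition}\label{p:craze}
Let $1<p<2$, $m\in L^\infty(\Om;\bbS^{d-1})$, and $O:=\Om$. There are maps $\varphi_k\in W^{1,p}(\Om;\R^d)$, compact sets $\Sigma_k\subset\Om$ with $\mathcal H^{d-1}(\Sigma_k)=0$, open sets $V_k\subset O$, and fields $n_k\in W^{1,2}(V_k;\bbS^{d-1})$ such that
\begin{enumerate}[\rm(1)]
\item $\varphi_k$ is a locally bi-Lipschitz homeomorphism of $\Om\setminus\Sigma_k$ onto $V_k$, with $\det\nabla\varphi_k=1$ a.e.\ and $\varphi_k=id$ near $\overline\Gamma$;
\item $\varphi_k\to id$ in $W^{1,p}(\Om;\R^d)$ and $|\{\varphi_k\ne id\}|\to0$;
\item $\chi_{V_k}n_k\to m$ in $L^2(\R^d;\R^d)$ and $\int_{V_k}|\nabla n_k|^2\d z\to0$.
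\end{enumerate}
If $d\ge3$ and $\overline\Gamma\ne\partial\Om$, we can achieve $\Sigma_k=\emptyset$ and $\varphi_k$ bi-Lipschitz on $\overline\Om$. In this case $O$ is replaced by a bounded Lipschitz domain $O\supset\Om$ with $\Gamma\subset\partial O$, which does not depend on $m$.
\end{proposition}

\begin{proof}
\emph{Step 1: opening a point into a slit.} We construct a locally bi-Lipschitz homeomorphism $\kappa\colon\R^2\setminus\{0\}\to\R^2\setminus([-1,1]\times\{0\})$ such that
\begin{equation}\label{e:kappa}
 \det\nabla\kappa=1,\qquad\kappa=id\ \text{ outside }(-2,2)^2,\qquad|\nabla\kappa(x)|\le C/|x|\ \text{ in }(-2,2)^2 .
\end{equation}
On $[0,2]^2\setminus\{0\}$ use the coordinates $(s,\theta)\in(0,4]\times[0,1]$ given by
\[
 s:=\max\{x_1,x_2\}^2,\qquad\theta:=\frac{x_2}{2x_1}\ \text{ if }x_2\le x_1,\qquad\theta:=1-\frac{x_1}{2x_2}\ \text{ if }x_1\le x_2 .
\]
This change of variables has Jacobian $1$. With $\alpha:=1+s/4$, define
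\[
 \kappa:=\begin{cases}(\alpha,\,4\theta)&\text{if }\theta\le1-1/\alpha,\\ \big((1-\theta)\alpha^2,\,s/\alpha\big)&\text{if }\theta\ge1-1/\alpha.\end{cases}
\]
This is a Lipschitz function of $(s,\theta)$, with Jacobian $1$ because $(s/\alpha)'=\alpha^{-2}$. For fixed $s$ it runs through the right and the upper side of the rectangle $[0,\alpha]\times[0,s/\alpha]$. These rectangles grow strictly from $[0,1]\times\{0\}$ to $[0,2]^2$. For $s=4$ we have $\kappa(x)=x$, and $\kappa$ maps each coordinate axis into itself. Extending $\kappa$ by reflection in the axes, and by the identity outside the square, we obtain \eqref{e:kappa}.

\emph{Step 2: a single craze.} Write $x=(x',x'')$ with $x'=(x_1,x_2)$. Let $\Pi:=(-a,a)^{d-1}$ and $\Pi':=(-a',a')^{d-1}$, $a<a'$, be cubes in the variables $(x_2,x'')$. Fix $\nu$ with
\[
 1-\tfrac1p<\nu<\tfrac12 ,
\]
which is possible because $p<2$. For small $\ell>0$ let $\delta:=\ell^\nu$, so that $8\ell\le\delta$. The constants in this step do not depend on $\ell$.

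Let $t\colon\R^{d-2}\to[0,1]$ be Lipschitz, equal to $1$ on $[-a,a]^{d-2}$, and compactly supported in $(-a',a')^{d-2}$. If $d=2$, there is no variable $x''$ and $t:=1$. For the integers $j$ with $|4j\ell|\le a+\delta$ let $c_j:=(0,4j\ell)$, and put
\[
 \Sigma:=\bigcup_j\{c_j\}\times\supp t,\qquad S^0:=\bigcup_j\{x:\ |x_1|\le\ell t(x''),\ x_2=4j\ell,\ x''\in\supp t\}.
\]
Define
\[
 \sigma(x):=\Big(c_j+\ell t(x'')\,\kappa\Big(\frac{x'-c_j}{\ell t(x'')}\Big),\,x''\Big)\qquad\text{if }0<|x'-c_j|_\infty<2\ell t(x''),
\]
and $\sigma(x):=x$ at all other points of $\R^d\setminus\Sigma$. Then $\sigma$ is a locally bi-Lipschitz homeomorphism of $\R^d\setminus\Sigma$ onto $\R^d\setminus S^0$ with Jacobian $1$. In the region of the last display, \eqref{e:kappa} gives
\begin{equation}\label{e:sigma}
 |\partial_1\sigma|+|\partial_2\sigma|\le\frac{C\ell}{|x'-c_j|},\qquad|\partial_i\sigma|\le C\quad\text{for }i\ge3 .
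\end{equation}
Since $p<2$, each of these $O(1/\ell)$ regions contributes at most $C\ell^2$ to $\int|\nabla\sigma|^p\d x$. As $\mathcal H^{d-1}(\Sigma)=0$, we have $\sigma\in W^{1,p}_{\rm loc}(\R^d;\R^d)$.

Next we shear the slits. Let $\chi\in C_c^\infty((-3,3)\times\Pi')$ equal $1$ near $[-2,2]\times\overline\Pi$, and let $H:=\frac12x_1^2\chi$. Let $\Theta$ be the flow at time $\delta$ of the divergence-free field $(-\partial_2H,\partial_1H,0,\dots,0)$. Set $\Lambda:=\mathsf D\,\Theta\,\mathsf D^{-1}$, where $\mathsf D:=\operatorname{diag}(\ell,1,\dots,1)$. This is a volume-preserving diffeomorphism. Since $|\nabla\Theta-I|\le C\delta$, it satisfies $|\nabla\Lambda|\le C\delta/\ell$. For small $\ell$,
\[
 \Lambda(x)=x+\tfrac\delta\ell x_1e_2\qquad\text{if }|x_1|\le\ell,\ |x_2|\le a+\delta,\ x''\in[-a,a]^{d-2}.
\]
The map $\varphi:=\Lambda\circ\sigma$ sends $\R^d\setminus\Sigma$ onto $\R^d\setminus S$, where $S:=\Lambda(S^0)$. It is the identity outside the layer $(-3\ell,3\ell)\times\Pi'$, and
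\begin{equation}\label{e:el}
 \int_{(-3\ell,3\ell)\times\Pi'}|\nabla\varphi|^p\d x\le C\ell\,(\delta/\ell)^p=C\ell^{1-p+\nu p}\to0\qquad\text{as }\ell\to0 .
\end{equation}

The set $S$ contains all $z\in[-\ell,\ell]\times\Pi$ with $z_2-\delta z_1/\ell\in4\ell\mathbb Z$. It therefore cuts $(-\ell,\ell)\times\Pi$ into the fibrils $\{4j\ell<z_2-\delta z_1/\ell<4(j+1)\ell\}$. On $(\R\times\Pi)\setminus S$ define $\beta:=0$ for $z_1\le-\ell$, $\beta:=1$ for $z_1\ge\ell$, and
\[
 \beta(z):=\min\Big\{1,\Big(\frac12+\frac{z_2-4j\ell}\delta\Big)_+\Big\}\qquad\text{on the $j$-th fibril.}
\]
At the end $z_1=-\ell$ of this fibril we have $z_2-4j\ell<4\ell-\delta\le-\delta/2$. At the end $z_1=\ell$ we have $z_2-4j\ell>\delta$. Hence $\beta$ is locally Lipschitz in $(\R\times\Pi)\setminus S$, and
\begin{equation}\label{e:ex}
 \int_{(\R\times\Pi)\setminus S}|\nabla\beta|^2\d z\le C\ell/\delta^2=C\ell^{1-2\nu}\to0\qquad\text{as }\ell\to0 .
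\end{equation}

\emph{Step 3: proof of the first assertion.} By a diagonal argument we may assume that $m$ equals constants $m^1,\dots,m^N$ on disjoint closed cubes $K_1,\dots,K_N\subset\Om$, and $m=e_1$ in the rest of $\Om$. Fix $\eta>0$. The $(d-2)$-dimensional edges of the cubes have zero $2$-capacity. So a logarithmic cut-off gives a Lipschitz function $\zeta\colon\R^d\to[0,1]$ that vanishes near all edges and satisfies
\[
 \int_{\R^d}|\nabla\zeta|^2\d x+|\{\zeta\ne1\}|<\eta .
\]
In each face choose concentric cubes $\Pi\Subset\Pi'$, compactly contained in the relative interior of the face, such that $\zeta$ vanishes near the part of the face outside $\Pi$. Thicken the sets $\overline{\Pi'}$ to disjoint closed boxes $P_i\subset\Om$. In each box use positively oriented orthonormal coordinates, centred at the centre of the face, with $x_1$ pointing into the cube. For small $\ell$, let $\varphi$ be the map of Step 2 in each box and the identity elsewhere. From now on $\Sigma$ and $S$ denote the unions over all boxes.

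Let $\beta_j$ equal $\beta$ in the slabs $(-\ell,\ell)\times\Pi$ attached to the faces of $K_j$, and $\chi_{K_j}$ elsewhere. Off $S$, this function can be discontinuous only on the lateral sides of the slabs and on the uncovered part of $\partial K_j$. For small $\ell$, $\zeta$ vanishes near these sets, and the $\beta_j$ have disjoint supports. Let $\gamma_j\colon[0,1]\to\bbS^{d-1}$ be a $\pi$-Lipschitz path from $e_1$ to $m^j$. Then
\[
 n:=e_1+\sum_{j=1}^N\big(\gamma_j(\zeta\beta_j)-e_1\big)
\]
is a locally Lipschitz unit vector field on $\R^d\setminus S$. By \eqref{e:ex},
\[
 \limsup_{\ell\to0}\int_{\R^d\setminus S}|\nabla n|^2\d z\le2\pi^2\eta,\qquad\limsup_{\ell\to0}|\Om\cap\{n\ne m\}|\le\eta .
\]
In view of \eqref{e:el}, the first assertion follows with $V=\Om\setminus S$, by letting first $\ell\to0$ and then $\eta\to0$.

\emph{Step 4: removing the cavities.} Let $d\ge3$ and $x_0\in\partial\Om\setminus\overline\Gamma$. After a rigid motion, $\Om$ is a Lipschitz subgraph in the direction $e_d$ near $x_0$. Raising the graph by a small bump, we obtain a Lipschitz domain $O\supset\Om\cup\{x_0\}$ with $\overline\Gamma\subset\partial O$. After a translation, there is a thin closed box $Z=Z'\times[0,4\lambda]\subset O$ around $x_0$ such that
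\[
 Z'\times[0,\lambda]\subset\Om,\qquad(Z'\times[3\lambda,4\lambda])\cap\overline\Om=\emptyset .
\]
Fix $\varphi$ and $n$ from Step 3; constants may now depend on them. For small $r>0$ we shall construct volume-preserving diffeomorphisms $\Xi_r$ of $\R^d$, equal to the identity outside a compact subset of $O$, such that
\begin{equation}\label{e:slide}
 \Xi_r(\overline\Om)\cap\Sigma=\emptyset,\qquad|\{\Xi_r\ne id\}|\le Cr^2,\qquad|\nabla(\varphi\circ\Xi_r)|\le\frac Cr\ \text{ a.e.~in }\Om\cap\{\Xi_r\ne id\}.
\end{equation}
This will finish the proof. Indeed, $\varphi\circ\Xi_r$ is then injective and locally bi-Lipschitz near $\overline\Om$, hence bi-Lipschitz on $\overline\Om$. It maps $\Om$ onto an open set $V\subset O\setminus S$ with $|V\triangle\Om|\le Cr^2$, to which we restrict $n$. Since $r^{2-p}\to0$, it converges to $\varphi$ in $W^{1,p}(\Om;\R^d)$.

The idea is to pull the free boundary into the body along $\Sigma$. Thin tentacles with small Sobolev norm are a familiar device, see, e.g., \cite{BoHM}; here they must also preserve volume.

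First we line up the boxes below the free boundary. Choose small axis-parallel boxes $P_i'$ in the interior of $Z'\times[0,\lambda]$, with disjoint projections onto $Z'$. Choose them so that there are similarities $P_i'\to P_i$ taking the standard coordinate directions to those of $P_i$. By the disc theorem \cite[Chapter 8, \S3]{Hir}, two orientation-preserving smooth embeddings of a finite disjoint union of closed $d$-balls into the connected set $\Om$ differ by a diffeomorphism compactly supported in $\Om$. Apply this to smooth convex neighbourhoods of the boxes. We get a diffeomorphism $\Psi$ of $\R^d$ that extends all the similarities and is the identity outside a compact subset of $\Om$. It maps each of $\overline\Om$ and $O$ onto itself.

Put $\varrho:=\det\nabla\Psi$, $g:=\varphi\circ\Psi$, and $\Sigma':=\Psi^{-1}(\Sigma)$. By \eqref{e:sigma},
\begin{equation}\label{e:g}
 |\partial_1g|+|\partial_2g|\le C\Big(1+\frac1{\dist(\cdot,\Sigma')}\Big),\qquad|\partial_ig|\le C\quad\text{for }i\ge3 .
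\end{equation}
The set $\Sigma'$ is a finite union of pieces $\{c\}\times Y$, with $c\in\R^2$ and $Y\subset\R^{d-2}$ compact. Their projections onto $Z'$ are disjoint. Since $d\ge3$, the vertical direction $e_d$ is tangent to the planes $\{c\}\times\R^{d-2}$. For each piece choose a nonnegative $\chi\in C_c^\infty(\R^{d-2})$ that equals $1$ on the vertical segments joining $Y$ to the height $3\lambda$. We can do this so that the sets $\{c\}\times\supp\chi$ are disjoint and lie in the interior of $Z$.

Consider one piece and translate so that $c=0$. Let $\omega$ be a smooth function with compact support in the unit disc of $\R^2$ and with $\omega(\xi')=\xi_1$ near $0$. The field
\[
 W(\xi):=\partial_1\omega(\xi')\chi(\xi'')\,e_d-\omega(\xi')\,\partial_d\chi(\xi'')\,e_1
\]
is divergence free. Let $\mathsf D_r:=\operatorname{diag}(r,r,1,\dots,1)$, $r\in(0,1)$. The fields $W/(\varrho\circ\mathsf D_r)$ are bounded in $C^1$ uniformly in $r$, and their flows preserve the measures $\varrho(\mathsf D_r\xi)\d\xi$. On the plane $\{\xi'=0\}$ they all equal $\chi e_d/\varrho$. So there is a time $\tau$, independent of $r$, at which the flow has carried $\{0\}\times Y$ to a set $\{0\}\times Y_\tau\subset Z'\times[3\lambda,4\lambda]$.

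Let $\hat R_r$ be the flow at time $-\tau$, and let $R_r:=\mathsf D_r\hat R_r\mathsf D_r^{-1}$. The maps $\hat R_r$ are bi-Lipschitz uniformly in $r$. The map $R_r$ preserves $\varrho\d\xi$ and is the identity outside the tube $\{|\xi'|\le r\}\times\supp\chi$. For $\xi\in\overline\Om$ we have
\[
 \dist(\mathsf D_r^{-1}\xi,\{0\}\times Y_\tau)\ge\dist(\xi,\{0\}\times Y_\tau)\ge1/C .
\]
Applying $\hat R_r$ and then $\mathsf D_r$, we obtain
\[
 \dist(R_r(\xi),\{0\}\times Y)\ge r/C\qquad\text{for all }\xi\in\overline\Om .
\]
For small $r$ the tubes of different pieces lie in $Z$ and are at a fixed positive distance from each other. Hence, for $\xi\in\overline\Om$ in the tube, \eqref{e:g} gives $|\nabla g(R_r(\xi))\mathsf D_r|\le C$, and so
\[
 |\nabla(g\circ R_r)(\xi)|\le|\nabla g(R_r(\xi))\mathsf D_r|\,\|\nabla\hat R_r\|_{L^\infty}|\mathsf D_r^{-1}|\le C/r .
\]
The maps $\Psi\circ R_r\circ\Psi^{-1}$ preserve volume and have disjoint supports for different pieces. Their composition $\Xi_r$ satisfies \eqref{e:slide}.
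\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loss}]
\emph{$\Gamma$-liminf inequality.} Let $(u_\e,m_\e)\weakto(u_0,m_0)$ in $\mathcal X_r$, with energies converging to a finite limit, and apply Lemma~\ref{l:m}. Suppose first that $m_\e$ converges strongly in $L^r$. By Lemma~\ref{l:m}(2) it then converges strongly in $L^1$. So $M_\e\to m_0$ strongly, $|m_0|=1$ in $\Om$, and \eqref{e:lsc} gives the lower bound $\cG_*(u_0,m_0)$.

In the general case we show that
\begin{equation}\label{e:weak}
 \cE_\e(u_\e,m_\e)+\cS(m_\e)\ge\cG_*(\tilde u_\e,M_\e)-o(1)
\end{equation}
along a subsequence, for some $\tilde u_\e\weakto u_0$ in $W^{1,2}_w(\Om;\R^d)$. Since $M_\e\weakto m_0$ in $L^2$, this gives the lower bound $\overline\cG_*(u_0,m_0)$.

Apply Theorem~\ref{thm:trunc}(1) to $u_\e$ with $\lambda=1/\e$ and $s=p$. By \eqref{e:u}, the resulting maps $v_\e$ satisfy $|\{v_\e\ne u_\e\}|\le C\e^2$ and are bounded in $W^{1,2}$. Let $\tilde v_\e$ be given by Theorem~\ref{thm:trunc}(2). Then $\tilde v_\e\weakto u_0$ in $W^{1,2}$. Choose $\theta_\e\in C_c^\infty(\Om;[0,1])$ with $|\{\theta_\e\ne1\}\cap\Om|\to0$ and $\|\nabla\theta_\e\|_{L^\infty}\|\tilde v_\e-u_0\|_{L^2}\to0$. Set $\tilde u_\e:=u_0+\theta_\e(\tilde v_\e-u_0)$. Then $|\nabla\tilde u_\e|^2$ is equi-integrable and $|\{\tilde u_\e\ne u_\e\}|\to0$. By \eqref{e:taylor},
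\[
 \cE_\e(u_\e,m_\e)\ge\int_{G_\e\cap\{\tilde u_\e=u_\e\}}Q(\strain(\tilde u_\e)+E(M_\e))\d x-o(1)=\int_\Om Q(\strain(\tilde u_\e)+E(M_\e))\d x-o(1).
\]

For the magnetostatic term, note that
\[
 \int_{\R^d}\hat m_\e\cdot\nabla\phi\d z=\int_\Om(\nabla b_\e)^{-1}M_\e\cdot\nabla(\phi\circ b_\e)\d x .
\]
As $\nabla b_\e\to I$ uniformly, \eqref{e:dual} shows that $\|\bbP\hat m_\e\|_{L^2}-\|\bbP M_\e\|_{L^2}\to0$. Put $g_\e:=\bbP(m_\e-\hat m_\e)$ and $N_\e:=\{|g_\e|>1\}$. The weak type estimate gives
\[
 |N_\e|+\int_{\R^d\setminus N_\e}|g_\e|^2\d z\le|N_\e|+\int_0^12t\,|\{|g_\e|>t\}|\d t\le C\|m_\e-\hat m_\e\|_{L^1}\to0 .
\]
Since $\bbP\hat m_\e$ is bounded in $L^4$, we conclude that
\[
 \|\bbP m_\e\|_{L^2}\ge\|\bbP\hat m_\e\|_{L^2(\R^d\setminus N_\e)}-o(1)=\|\bbP M_\e\|_{L^2}-o(1).
\]
This proves \eqref{e:weak}.

\emph{$\Gamma$-limsup inequality.} It suffices to recover $\cG_*(u_0,m_0)$ by sequences converging strongly in $\mathcal X_1\cap\mathcal X_2$. A diagonal argument then recovers $\overline\cG_*$ by weakly converging sequences.

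Let $m_0\in L^\infty(\Om;\bbS^{d-1})$. Take $O$, $\varphi_k$, $V_k$, $n_k$ from Proposition~\ref{p:craze}, using its first assertion in case (i) and its second in case (ii). By density we may assume $u_0\in\mathcal D$, with $\mathcal D$ from Proposition~\ref{p:jac} for this $O$. Let $u_\e\to u_0$ be the corresponding sequence, $y_\e:=id+\e u_\e$, and $J_\e:=\det\nabla y_\e$. Fix $\e$ so small that $y_\e$ is bi-Lipschitz, $\frac12\le J_\e\le2$, and the matrices $\exp(\e E(\xi))\nabla y_\e$, $\xi\in\bbS^{d-1}$, lie in a compact set on which $\Phi$ is continuous. Define
\[
 y_{\e,k}:=y_\e\circ\varphi_k=:id+\e u_{\e,k},\qquad U_{\e,k}:=y_\e(V_k),\qquad m_{\e,k}:=(\chi_{V_k}n_k/J_\e)\circ y_\e^{-1}.
\]
Then $\det\nabla y_{\e,k}=J_\e\circ\varphi_k$, and the Lagrangian magnetization is the unit field $n_k\circ\varphi_k$. Almost every line parallel to an axis misses $\Sigma_k$. So $(u_{\e,k},m_{\e,k})$ belongs to $\cA^L_\e$ in case (i) and to $\cA^{\rm bil}_\e$ in case (ii).

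Let $k\to\infty$. On $\{\varphi_k\ne id\}$ we have $|\nabla y_{\e,k}|\le C|\nabla\varphi_k|$, and
\[
 \int_{\{\varphi_k\ne id\}}(1+|\nabla\varphi_k|^p)\d x\to0 .
\]
Hence $u_{\e,k}\to u_\e$ in $W^{1,p}$, and by (f) the elastic energy on this set tends to zero. On its complement $\nabla y_{\e,k}=\nabla y_\e$ a.e. Moreover, $n_k\circ\varphi_k\to m_0$ in measure. By dominated convergence,
\[
 \lim_{k\to\infty}\cE_\e(u_{\e,k},m_{\e,k})=\frac1{\e^2}\int_\Om\Phi\big(\exp(\e E(m_0))\nabla y_\e\big)\d x .
\]
Furthermore, $m_{\e,k}\to(\chi_\Om m_0/J_\e)\circ y_\e^{-1}$ in $L^1\cap L^2$, and
\[
 \limsup_{k\to\infty}\int_{U_{\e,k}}|\nabla m_{\e,k}|^2\d z\le C\limsup_{k\to\infty}\int_{V_k}\big(|\nabla n_k|^2+|\nabla J_\e|^2\big)\d x\le C\|\nabla J_\e\|^2_{L^\infty(O)} .
\]
As $\e\to0$, these three expressions tend to $\int_\Om Q(\strain(u_0)+E(m_0))\d x$, to $m_0$ in $L^1\cap L^2$, and to $0$, respectively. Choosing $k=k(\e)$ large enough gives the required sequence.
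\end{proof}

\end{document}
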